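\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\setminus}{\smallsetminus}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Ftwo}{\mathbb F_2}
\newcommand{\FFF}{\operatorname{F}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tH}{\widehat H}
\newcommand{\CC}{\mathcal C}
\newcommand{\DD}{\mathcal D}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}

\title[Finite extensions of generalised Thompson groups]{All finite extensions of generalised Thompson groups are of type Bredon $\FFF_\infty$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
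We prove that every finite extension of the generalised Thompson group $F_{n,\infty}$, and more generally every group commensurable with $F_{n,\infty}$, is of type Bredon $\FFF_\infty$. This removes the hypothesis of piecewise linearity from a theorem of Kochloukova, Mart\'inez-P\'erez and Nucinkis. The fixed points of any automorphism of finite order of $F_{n,\infty}$ are shown to form a group isomorphic to $F_{n,\infty}$.

We also count the conjugacy classes of involutions in a split extension of $F_{n,\infty}$ by an automorphism of order $2$. They form a basis of the torsion subgroup of the abelianisation. There are at most $n-1$ of them, and every number from $1$ to $n-1$ occurs.
\end{abstract}

\maketitle

\section{Introduction}

For $n\geq 2$ the generalised Thompson group $F_{n,\infty}$ is a group of piecewise linear (PL) homeomorphisms of the real line whose slopes are powers of $n$. The case $n=2$ is R.~Thompson's group $F$. These groups are torsion-free and of type $\FFF_\infty$ \cite{BrownGeoghegan, Brown}.

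A group $G$ is of type \emph{Bredon $\FFF_\infty$} if its classifying space for proper actions $\underline EG$ has a model of finite type. By L\"uck's criterion \cite{Luck} this happens exactly when $G$ has finitely many conjugacy classes of finite subgroups and the centraliser of each finite subgroup is of type $\FFF_\infty$. Either condition can be lost on passing to a finite extension \cite{LearyNucinkis}.

Finite extensions of $F_{n,\infty}$ were investigated by Kochloukova, Mart\'inez-P\'erez and Nucinkis \cite{KMN}. They observed that a non-trivial automorphism $\varphi$ of finite order is conjugation by a decreasing involution $h$ of $\R$, which has a single fixed point $t_0$. They proved that the group $C_{F_{n,\infty}}(\varphi)$ of fixed points of $\varphi$ is of type $\FFF_\infty$ if $t_0$ is rational, and is not finitely generated otherwise. They also proved that $F_{n,\infty}\rtimes\langle h\rangle$ has finitely many conjugacy classes of involutions, provided that the fixed points of all these involutions lie in $\frac1k\Z[\frac1n]$ for a single $k$. For PL involutions one can take $k=2$. This gave their main result \cite[Theorem~C]{KMN}: a finite extension of $F_{n,\infty}$ is of type Bredon $\FFF_\infty$ if its torsion elements act through PL homeomorphisms.

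For $n=2$ the last hypothesis always holds, by a theorem of Brin \cite{Brin}. For $n\geq3$ there are exotic, that is non-PL, automorphisms \cite{BrinGuzman}, and infinitely many of them have finite order \cite[Section~10]{KMN}. Both of L\"uck's conditions were left undecided in \cite{KMN} for general exotic automorphisms. Our first theorem deals with the centralisers.

\medskip\noindent
{\bf Theorem A.} {\it Let $\varphi$ be a non-trivial automorphism of finite order of $F_{n,\infty}$. Then $t_0$ is rational and $C_{F_{n,\infty}}(\varphi)\cong F_{n,\infty}$.}

\medskip\noindent
The same argument controls the conjugacy classes, and it also applies to automorphisms of subgroups of finite index. Recall that two groups are commensurable if they have isomorphic subgroups of finite index. Our main result is the following.

\medskip\noindent
{\bf Theorem B.} {\it For all $n\geq 2$, every group commensurable with $F_{n,\infty}$ is of type Bredon $\FFF_\infty$. In particular this holds for every finite extension of $F_{n,\infty}$.}

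\medskip\noindent
{\bf Corollary C.} {\it Let $N$ be a normal subgroup of a group $G$. If $N$ is commensurable with $F_{n,\infty}$ and $G/N$ is of type Bredon $\FFF_\infty$, then $G$ is of type Bredon $\FFF_\infty$.}

\medskip
We then determine the conjugacy classes. Let $\varphi$ and $h$ be as above, and regard $G=F_{n,\infty}\rtimes\langle h\rangle$ as a group of homeomorphisms of $\R$. Let $m=m(\varphi)$ be the number of conjugacy classes of involutions of $G$ whose fixed points lie in $\Z[\frac1n]$, and let $c=c(\varphi)$ be the number of the remaining classes. Both numbers can be read off from the action of $\varphi$ on the abelianisation $M\cong\Z^n$ of $F_{n,\infty}$.

\medskip\noindent
{\bf Theorem D.} {\it With this notation the following hold.
\begin{itemize}
\item[(1)] The torsion subgroup of $G/G'$ is an elementary abelian $2$-group, and the conjugacy classes of involutions of $G$ map bijectively onto a basis of it. In particular, two involutions are conjugate if and only if they have the same image in $G/G'$.
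\item[(2)] $m+c=1+\dim_{\Ftwo}H^1(\langle\varphi\rangle,M)$ and $c=\dim_{\Ftwo}H^2(\langle\varphi\rangle,M)$.
\end{itemize}}

\medskip\noindent
{\bf Theorem E.} {\it A pair $(m,c)$ of non-negative integers comes from an automorphism of order $2$ of $F_{n,\infty}$ if and only if
$$0<m+2c\leq n-1\quad\hbox{and}\quad m\equiv n-1 \pmod 2.$$
Hence $G$ has at most $n-1$ conjugacy classes of involutions, and every number from $1$ to $n-1$ occurs.}

\medskip\noindent
For even $n\geq4$ the pair $(1,1)$ gives involutions with $t_0\notin\Z[\frac1n]=\frac12\Z[\frac1n]$. So the restriction on $t_0$ found in \cite{KMN} in the PL case does not hold in general.

\medskip
Section \ref{sec:fixed} contains the rationality argument, and Theorems A and B and Corollary C are deduced in Section \ref{sec:proofAB}. The starting point is that $h$ has only finitely many local forms. This idea comes from the description by transducers of the automorphisms of $G_{n,r}$ and $T_{n,r}$, due to Bleak, Cameron, Maissel, Navas and Olukoya \cite{BCMNO} and to Olukoya \cite{Olukoya}. We prove the version that we need. In Section \ref{sec:conj} we separate the conjugacy classes by homomorphisms $G\to\Z/2$. Section \ref{sec:proofD} completes the proof of Theorem D by an argument from Smith theory, and the examples for Theorem E are constructed in Section \ref{sec:exotic}.

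\section{Preliminaries on the generalised Thompson groups}

As in \cite{BrinGuzman, KMN}, homeomorphisms act on the right. We fix $n\geq2$ and put
$$d=n-1,\qquad A=\Z[\tfrac1n],\qquad B=\{x\mapsto n^kx+b\mid k\in\Z,\ b\in dA\}.$$
Let $\tau\in B$ be the translation by $d$. The orbits of $B$ in $A$ are the $d$ cosets $\bar a=a+dA$, which we call \emph{residues}.

An increasing homeomorphism between intervals is \emph{admissible} if on every compact subinterval it is made up of finitely many elements of $B$, with break points in $A$. Then
$$\Gamma=F_{n,\infty}$$
is the group of admissible homeomorphisms of $\R$ that agree with a power of $\tau$ near $+\infty$ and with a power of $\tau$ near $-\infty$. The usual definition prescribes only the slopes, the break points and the behaviour at infinity; continuity then forces all the pieces to lie in $B$. We write $\Gamma_c$ for the subgroup of elements of compact support, and $\Gamma_t$, $B_t$ and so on for stabilisers of a point $t$.

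By \cite[Section~4]{Brown}, $\Gamma$ is of type $\FFF_\infty$, the group $\Gamma'$ is infinite and simple, and $M=\Gamma/\Gamma'\cong\Z^n$. The germs at $\pm\infty$ give $\Gamma/\Gamma_c\cong\Z^2$, so
$$M_0=\Gamma_c/\Gamma'\cong\Z^{n-2}.$$

\begin{lemma}\label{lem:trans}
If $a<b$ and $a'<b'$ are points of $A$ with $a-a',\,b-b'\in dA$, then there is an admissible map of $[a,b]$ onto $[a',b']$. Every admissible map of a compact interval is the restriction of an element of $\Gamma'$. In particular $\Gamma'$, $\Gamma_c$, $\Gamma$ and $B$ have the same orbits in $\R$.
\end{lemma}

\begin{proof}
The first statement is \cite[Lemma~1.2.1]{BrinGuzman}. It allows us to extend an admissible map of a compact interval to some $f\in\Gamma_c$. For large $k$ the commutator $f\tau^{-k}f^{-1}\tau^k$ is another extension.
\end{proof}

Let $\NN$ be the normaliser of $\Gamma_c$ in the group of homeomorphisms of $\R$. It permutes the orbits of $\Gamma$. It also preserves $A$, because $A$ is the set of infima and suprema of the supports of the non-trivial elements of $\Gamma_c$.

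\begin{lemma}\label{lem:rubin}
Let $H$ be a subgroup of finite index in $\Gamma$. Every automorphism of $H$ is conjugation by a unique homeomorphism of $\R$, and this homeomorphism lies in $\NN$.
\end{lemma}

\begin{proof}
As $\Gamma'$ is infinite and simple, $\Gamma'\leq H$ and $H'=\Gamma'$. So $H$ contains non-trivial elements of compact support, and by Lemma \ref{lem:trans} it is transitive on the increasing pairs of points of the dense set $dA$. By the McCleary--Rubin theorem \cite[Theorem~1.2.4]{BrinGuzman}, each automorphism of a group of increasing homeomorphisms with these two properties is conjugation by a unique homeomorphism. This homeomorphism normalises $H'=\Gamma'$. Hence it normalises $\Gamma_c$, which consists of the homeomorphisms of compact support that agree on every compact interval with an element of $\Gamma'$.
\end{proof}

An increasing homeomorphism of finite order is the identity. Thus a non-trivial finite group of homeomorphisms of $\R$ is generated by a decreasing involution. We shall often use that a decreasing homeomorphism of $\R$ has exactly one fixed point.

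\begin{lemma}\label{lem:germ}
Let $t\notin A$, let $k\in\NN$ fix $t$, and let $f\in\Gamma_t$. Then $k^{-1}fk=f$ near $t$. If both $k^2$ and $(kf)^2$ are the identity near $t$, then so is $f$.
\end{lemma}

\begin{proof}
The group of germs at $t$ of elements of $\Gamma_t$ is $B_t$, and all these germs are realised in $\Gamma_c$. The slope embeds $B_t$ in $\langle n\rangle$, so $B_t$ is trivial or infinite cyclic. Conjugation by $k$ induces an automorphism of $B_t$ that sends contracting germs to contracting germs, and is therefore the identity. The last statement follows since $(kf)^2=k^2f^2$ near $t$.
\end{proof}

Let $\Gamma_t^+$ be the group of restrictions to $(t,\infty)$ of the elements of $\Gamma_t$. The next lemma uses a conjugation with infinitely many break points, a technique of Bieri and Strebel \cite{BieriStrebel}.

\begin{lemma}\label{lem:half}
If $t\in\Q$ then $\Gamma_t^+\cong\Gamma$. The group of admissible homeomorphisms of a compact interval with end points in $A$ is also isomorphic to $\Gamma$, in such a way that $\Gamma_c$ corresponds to the elements that are trivial near both end points.
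\end{lemma}

\begin{proof}
Since $t$ is rational, $(n^k-1)t\in dA$ for some $k>0$, and so $B_t\neq1$. Let $\beta$ be its expanding generator. By Lemma \ref{lem:trans}, $\Gamma_t^+$ consists of all admissible homeomorphisms of $(t,\infty)$ that agree with a power of $\beta$ near $t$ and with a power of $\tau$ near $\infty$.

Choose $a\in A$ with $a>t$ and an admissible map $\psi_0$ of $[a\beta^{-1},a]$ onto $[a-d,a]$. Define $\psi:(t,\infty)\to\R$ as the identity on $[a,\infty)$ and as $\beta^i\psi_0\tau^{-i}$ on $[a\beta^{-i-1},a\beta^{-i}]$ for $i\geq0$. Then $\psi$ is admissible and conjugates $\beta$ near $t$ to $\tau$ near $-\infty$. Hence $\psi^{-1}\Gamma_t^+\psi=\Gamma$. For a compact interval we make the same construction at both ends.
\end{proof}

\section{Fixed points of involutions}\label{sec:fixed}

A \emph{standard interval of depth $j$} is an interval $[in^{-j},(i+1)n^{-j}]$ with $i,j\in\Z$. Two standard intervals are nested or have disjoint interiors. Each element of $B$ maps all standard intervals of sufficiently large depth to standard intervals.

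\begin{lemma}\label{lem:local}
Let $h\in\NN$. There are positive integers $r$ and $\kappa$ such that the following hold for every standard interval $I\subseteq[0,d]$ of depth at least $r$.
\begin{itemize}
\item[(1)] There is a smallest standard interval $Q(I)$ containing $Ih$.
\item[(2)] There are $\gamma,\delta\in B$ such that $J=I\gamma$ is a standard interval of depth $r$ in $[0,d]$, $\gamma h=h\delta$ on $I$, and $Q(I)\delta=Q(J)$.
\item[(3)] If $Q(I)$ is cut into $n^\kappa$ equal parts, then $Ih$ is a union of some of them.
\end{itemize}
\end{lemma}

\begin{proof}
For each standard interval $E\subseteq[0,d]$ of depth $1$ choose a map $\sigma_E:x\mapsto nx-di$, with $i\in\Z$, such that $E\sigma_E\subseteq[0,d]$. As $h\in\NN$, the map $h^{-1}\sigma_Eh$ is admissible on $Eh$. Let $S\subseteq B$ be the finite set of all affine pieces of these maps. Choose $e$ so large that their break points lie in $n^{-e}\Z$ and that the elements of $S\cup S^{-1}$ send standard intervals of depth at least $e$ to standard intervals. The set $(n^{-e}\Z)h^{-1}\cap[0,d]$ is a finite subset of $A$, so it lies in $n^{-r}\Z$ for some $r\geq1$.

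If $I\subseteq[0,d]$ has depth at least $r$, then the interior of $Ih$ does not meet $n^{-e}\Z$. Hence $Q(I)$ exists and has depth at least $e$. Suppose that $I$ has depth greater than $r$, let $I\subseteq E$, and put $I'=I\sigma_E$. This is a standard interval whose depth is one less than that of $I$. There is no break point of $h^{-1}\sigma_Eh$ in the interior of $Ih$, so $\sigma_Eh=h\beta$ on $I$ for some $\beta\in S$. Now $Q(I)\beta$ is a standard interval containing $I'h$, and $Q(I')\beta^{-1}$ is a standard interval containing $Ih$. By minimality $Q(I)\beta=Q(I')$. Statement (2) follows by induction on the depth.

There are finitely many intervals $J$ of depth $r$ in $[0,d]$, and the end points of each $Jh$ lie in $A$. So we can choose $\kappa$ such that (3) holds for all of them. By (2) it then holds for every $I$.
\end{proof}

\noindent
{\bf Definition.} Let $h\in\NN$ be decreasing. A point $s\in\R$ is a \emph{centre} of $h$ if there is $k\in h\Gamma$ such that $sk=s$ and $k^2$ is the identity near $s$.

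\medskip\noindent
Only the germ of $k$ at $s$ matters, so we can take $k\in h\Gamma_c$. Conjugating $k$ by elements of $\Gamma_c$, we see that the set of centres is a union of orbits of $\Gamma$.

\begin{proposition}\label{prop:rational}
Let $h\in\NN$ be decreasing. Then the centres of $h$ are rational, and they lie in finitely many orbits of $\Gamma$.
\end{proposition}

\begin{proof}
There are only $d$ orbits in $A$, so consider a centre $s\notin A$. Moving $s$ within its orbit, we may assume that $s\in[0,d]$. Let $k$ be as in the definition. Since $sh\notin A$, there is $\alpha\in B$ with $k=h\alpha$ near $s$. Let $I_j$ be the unique standard interval of depth $j$ containing $s$. We use the notation of Lemma \ref{lem:local}.

By part (3) of that lemma the length of $Q(I_j)$ tends to $0$. So for all large $j$ we have $k=h\alpha$ and $k^2=1$ on $I_j$, and $Q(I_j)\alpha$ is standard. This interval contains $s$, hence $Q(I_j)\alpha=I_l$ for some $l$ depending on $j$. By (3) again, $I_jk$ is a union of standard intervals of depth $l+\kappa$. Therefore
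$$I_{l+\kappa}\subseteq I_jk\subseteq I_l.$$
Since $I_jk^2=I_j$, neither of $I_j$ and $I_jk$ is a proper subset of the other. It follows that
\begin{equation}\label{eq:lag}
0\leq j-l\leq\kappa.
\end{equation}

Let $\gamma_j$, $\delta_j$ and $J=I_j\gamma_j$ be given by part (2) of the lemma, and put $\eta=\gamma_j^{-1}\alpha^{-1}\delta_j$. The affine map $\eta$ sends $J$ onto $I_j\alpha^{-1}\delta_j$, which is one of the $n^{j-l}$ equal parts of $I_l\alpha^{-1}\delta_j=Q(J)$. There are finitely many choices for $J$, so by (\ref{eq:lag}) the map $\eta$ belongs to a finite subset of $B$ that depends only on $h$. Moreover
$$s\gamma_jh=sh\delta_j=s\alpha^{-1}\delta_j=s\gamma_j\eta.$$
Thus $s\gamma_j$ is the unique fixed point of the decreasing map $h\eta^{-1}$.

We have found a finite set, depending only on $h$, which contains $s\gamma_j$ for all large $j$. This set meets the orbit of $s$, so there are finitely many orbits of centres. Furthermore $s\gamma_i=s\gamma_j$ for some $i\neq j$. Then $s$ is fixed by $\gamma_i\gamma_j^{-1}\in B$, which has slope $n^{i-j}\neq1$, and so $s\in\Q$.
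\end{proof}

The next proposition adapts the constructions on half-lines from \cite[Sections~4 and~7]{KMN} to subgroups of finite index. Lemma \ref{lem:germ} takes the place of the $\Sigma$-theory used there.

\begin{proposition}\label{prop:glue}
Let $H$ have finite index in $\Gamma$, and let $h$ be an involution of $\R$ that normalises $H$. Let $t$ be its fixed point.
\begin{itemize}
\item[(1)] The number $t$ is rational, and restriction embeds $C_H(h)$ in $\Gamma_t^+$ as a subgroup of finite index. If $H=\Gamma$ this embedding is onto.
\item[(2)] Every involution $k\in hH$ that fixes $t$ is conjugate to $h$ by an element of $\Gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) By Lemma \ref{lem:rubin}, $h\in\NN$. As $t$ is a centre of $h$, it is rational. Let $C_\Gamma(h)$ be the group of elements of $\Gamma$ that commute with $h$. These elements fix $t$ and are determined by their restrictions to $(t,\infty)$, so $C_\Gamma(h)$ embeds in $\Gamma_t^+$.

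Given $f\in H_t$, let $\hat f$ be equal to $f$ on $[t,\infty)$ and to $hfh\in H_t$ on $(-\infty,t]$. Then $\hat f$ commutes with $h$. It lies in $\Gamma$: if $t\in A$ then a break at $t$ is allowed, and if $t\notin A$ then there is no break at $t$, by Lemma \ref{lem:germ}. So the image of $C_\Gamma(h)$ in $\Gamma_t^+$ contains the image of $H_t$. The latter has finite index, and is all of $\Gamma_t^+$ if $H=\Gamma$. Finally $C_H(h)$ has finite index in $C_\Gamma(h)$.

(2) Let $g$ be equal to the identity on $[t,\infty)$ and to $hk\in H_t$ on $(-\infty,t]$. If $t\notin A$, then $hk$ is the identity near $t$ by Lemma \ref{lem:germ}. So $g\in\Gamma$ in all cases. For $x\geq t$ we have $xhg=xk=xgk$, and for $x\leq t$ we have $xhg=xh=xgk$. Thus $g^{-1}hg=k$.
\end{proof}

\section{Proof of Theorems A and B and Corollary C}\label{sec:proofAB}

Theorem A follows from Proposition \ref{prop:glue}(1) with $H=\Gamma$, together with Lemma \ref{lem:half}.

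\begin{proof}[Proof of Theorem B]
Let $G$ be commensurable with $\Gamma$. Then $G$ has a normal subgroup $H$ of finite index which we may identify with a subgroup of finite index in $\Gamma$. By Lemma \ref{lem:rubin}, the action of $G$ on $H$ by conjugation gives a homomorphism $\rho:G\to\NN$ that extends the inclusion of $H$. Its kernel meets $H$ trivially, so it is finite.

We first show that $\rho(G)$ has finitely many conjugacy classes of involutions. It suffices to consider the involutions in one coset $hH$, where $h$ is an involution. Their fixed points are centres of $h$, so by Proposition \ref{prop:rational} they lie in finitely many orbits of $H$. Up to conjugation by $H$ we may therefore assume that they lie in a finite set. By Proposition \ref{prop:glue}(2), the involutions in $hH$ with a given fixed point are conjugate under $\Gamma$. As $H$ has finite index in $\Gamma$, they fall into finitely many classes under $H$.

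If $P\leq G$ is finite, then $\rho(P)$ has order at most $2$, and $P$ lies in the finite group $\rho^{-1}(\rho(P))$. Hence $G$ has finitely many conjugacy classes of finite subgroups.

The group $C_H(P)$ has finite index in $C_G(P)$. It equals $H$ if $\rho(P)=1$, and it equals $C_H(h)$ if $\rho(P)=\langle h\rangle\neq1$. By Proposition \ref{prop:glue}(1) and Lemma \ref{lem:half}, in both cases it is isomorphic to a subgroup of finite index in $\Gamma$. So $C_G(P)$ is of type $\FFF_\infty$, and L\"uck's criterion applies.
\end{proof}

\begin{proof}[Proof of Corollary C]
By \cite[Theorem~3.2]{Luck}, $G$ is of type Bredon $\FFF_\infty$ whenever $G/N$ and all finite extensions of $N$ are of this type. For the finite extensions of $N$ this is Theorem B.
\end{proof}

\section{Conjugacy classes}\label{sec:conj}

In this section and the next, $h$ is an involution normalising $\Gamma$, $\varphi(f)=hfh$, and $G=\Gamma\rtimes\langle h\rangle$. The numbers $m$ and $c$ are those of the introduction.

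\begin{lemma}\label{lem:classes}
Taking fixed points gives a bijection from the conjugacy classes of involutions of $G$ to the $\Gamma$-orbits of centres of $h$. The number of residues fixed by $h$ is $m$, and the number of orbits of centres outside $A$ is $c$.
\end{lemma}

\begin{proof}
Every involution $k$ lies in $h\Gamma$. As $G=\langle k\rangle\Gamma$, its conjugates under $G$ are its conjugates under $\Gamma$. So the map is well defined, and it is injective by Proposition \ref{prop:glue}(2).

Now suppose that $k\in h\Gamma$ fixes $s$, and that either $s\in A$ or $k^2$ is the identity near $s$. Let $k'$ be equal to $k$ on $[s,\infty)$ and to $k^{-1}$ on $(-\infty,s]$. Then $k'$ is an involution fixing $s$. The map $k'k^{-1}$ is the identity to the right of $s$ and is $k^{-2}$ to the left of $s$, so it lies in $\Gamma$. Hence $k'\in G$. This proves surjectivity, and it shows that $s\in A$ is a centre exactly when $sh\in s\Gamma$.
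\end{proof}

To distinguish the classes we use the fact that the orbits of $\Gamma$ look like trees on a large scale. For $F$ this can be seen in Savchuk's description of the Schreier graphs \cite{Savchuk}. We write $\triangle$ for symmetric difference.

\begin{lemma}\label{lem:halfset}
Let $\OO\subseteq\R$ be an orbit of $\Gamma$ with $\OO h=\OO$. There is a subset $P\subseteq\OO$ such that $Pf\mathbin\triangle P$ is finite for all $f\in\Gamma$ and $Ph\mathbin\triangle(\OO\setminus P)$ is finite.
\end{lemma}

\begin{proof}
Make $\OO$ into a locally finite graph by joining $x$ to $x+d$ if $x<0$, to $nx$ if $0\leq x<d$, and to $x-d$ if $x\geq d$.

Each $f\in\Gamma$ moves the vertices a bounded distance. This is clear outside a compact interval, where $f$ is given by powers of $\tau$. Write $[y]$ for the representative of $y$ modulo $d\Z$ in $[0,d)$. For fixed $i\geq0$, the distance from $y$ to $[n^iy]$ is bounded as $y$ ranges over the points of $\OO$ in a compact interval. For each of the finitely many pieces $\beta\in B$ of $f$ there are $i,j\geq0$ such that $[n^i(x\beta)]=[n^jx]$ for all $x$. The assertion follows.

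In particular the graph is connected. Exactly one edge was drawn from each vertex, so it has at most one circuit. Deleting an edge if necessary we obtain a tree, in which each $f\in\Gamma$ still moves vertices a bounded distance.

Each of the three rules defining the edges is the restriction of an element of $\Gamma$. So for every $R$ there is a finite set $S_R\subseteq\Gamma$ such that $\dist(x,y)\leq R$ implies $y\in xS_R$. This has two consequences. Since $xfh=xh\varphi(f)$, the map $h$ is $L$-Lipschitz for some $L\geq1$. And since each $hf^{-1}$ has only one fixed point,
\begin{equation}\label{eq:proper}
\{x\in\OO\mid\dist(x,xh)\leq R\}\hbox{ is finite for every }R.
\end{equation}

Choose a root $o$, put $|x|=\dist(o,x)$, and write $[x,y]$ for the geodesic from $x$ to $y$ in the tree. We claim that only finitely many $x$ lie within distance $L$ of $[o,xh]$. Suppose that $v\in[o,xh]$ and $\dist(x,v)\leq L$. The image of $[oh,x]$ under $h$ is a sequence from $o$ to $xh$ with steps of length at most $L$, so it passes within distance $L$ of $v$. Hence there is $y\in[oh,x]$ with $\dist(yh,x)\leq2L$, and then $\dist(y,xh)\leq2L^2$. This gives $|xh|\leq|x|+|oh|+2L^2$, and therefore
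$$\dist(x,xh)\leq L+|xh|-|v|\leq2L+|oh|+2L^2.$$
The claim follows from (\ref{eq:proper}).

Order the children of each vertex, give $\OO$ the resulting lexicographic order $\prec$, and put
$$P=\{x\in\OO\mid x\prec xh\}.$$
Then $P$ and $Ph$ are disjoint, and they cover $\OO$ except possibly for the fixed point of $h$. By the claim, applied to $x$ and to $xh$, for all but finitely many $x$ both $x$ and $xh$ are at distance greater than $L$ from their last common ancestor $v$. If $x'$ is a neighbour of such an $x$, then $x'$ and $x'h$ lie in the same branches at $v$ as $x$ and $xh$ respectively. So $x'\in P$ if and only if $x\in P$. Thus only finitely many edges join $P$ to its complement. As the tree is locally finite and $f\in\Gamma$ moves vertices a bounded distance, $Pf\mathbin\triangle P$ is finite.
\end{proof}

\begin{proposition}\label{prop:parity}
Let $\OO$ be an orbit of centres of $h$. There is a homomorphism $G\to\Z/2$ that is non-zero on an involution if and only if the fixed point of this involution lies in $\OO$.
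\end{proposition}

\begin{proof}
We have $\OO h=\OO$. Take $P$ as in Lemma \ref{lem:halfset}. Put $D(g)=Pg\mathbin\triangle P$ for $g\in\Gamma$ and $D(g)=Pg\mathbin\triangle(\OO\setminus P)$ for $g\in h\Gamma$. Then
$$D(g_1g_2)=D(g_1)g_2\mathbin\triangle D(g_2).$$
So all the sets $D(g)$ are finite, and their cardinality modulo $2$ is a homomorphism. If $k$ is an involution, the formula shows that $D(k)k=D(k)$. Hence $|D(k)|$ is odd exactly when $D(k)$ contains the fixed point $s$ of $k$. Since $s\in Pk$ if and only if $s\in P$, this happens exactly when $s\in\OO$.
\end{proof}

From now on $\tH^i$ denotes Tate cohomology of $\langle h\rangle$, which has period $2$ \cite[Chapter~VI]{BrownBook}, and dimensions are taken over $\Ftwo$. As $h$ interchanges the groups of germs at $+\infty$ and $-\infty$, the module $M/M_0$ is free over $\Z\langle h\rangle$. Hence $\tH^i(M)=\tH^i(M_0)$.

\begin{corollary}\label{cor:indep}
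The torsion subgroup of $G/G'$ is an elementary abelian $2$-group of dimension $1+\dim\tH^1(M_0)$. The images in it of the $m+c$ conjugacy classes of involutions form a linearly independent family. In particular $\dim\tH^1(M_0)\geq m+c-1$.
\end{corollary}

\begin{proof}
We have $G/G'=M/M(h-1)\times\langle h\rangle$. As $M$ is free abelian, the torsion subgroup of the first factor is $\ker(h+1)/M(h-1)=\tH^1(M)$. Independence follows from Lemma \ref{lem:classes} and Proposition \ref{prop:parity}.
\end{proof}

\section{Proof of Theorem D}\label{sec:proofD}

To prove the reverse inequality we realise $M_0$ as a homology group of a chain complex of length $2$ on which $h$ acts. The complex comes from a product of two trees interchanged by $h$, as in Serre's construction for groups of finite virtual cohomological dimension \cite[Chapter~VIII]{BrownBook}.

\subsection{A chain complex}
Let $X$ be obtained from $\R$ by replacing every $a\in A$ by two points $a^-<a^+$. In the order topology, the intervals $[a^+,b^-]$ form a basis of compact open sets. The groups $G$ and $B$ act on $X$. Near any $x\in X$, an element $f\in\Gamma$ agrees with a unique $f_x\in B$. Let $\pi:X\to Y=X/\langle\tau\rangle$ be the projection, and let $\nu:Y\to Y$ be induced by multiplication by $n$. For a space $U$ we write $\CC(U)$ for the group of locally constant functions $U\to\Z$ of compact support. A local homeomorphism induces a homomorphism of these groups by summation over fibres, and we denote it by the same letter.

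Let $T$ be the graph whose vertex set $T^0$ consists of the maps $\beta\pi:X\to Y$ with $\beta\in B$, with an edge from $p$ to $p\nu$ for each vertex $p$. It has no circuits, since exactly one edge leaves each vertex and the slope increases along edges. It is connected, since for each $\beta$ we have $\beta\pi\nu^i=\pi\nu^j$ for some $i,j\geq0$. So $T$ is a tree. The group $B$ acts on $T$ by $p\mapsto\beta^{-1}p$, and the stabiliser of $\pi$ is $\langle\tau\rangle$. The formulas
$$(x,p,q)f=\bigl(xf,\ (f_x)^{-1}p,\ (\varphi(f)_{xh})^{-1}q\bigr),\qquad (x,p,q)h=(xh,q,p)$$
define an action of $G$ on $X\times T\times T$. As $T\times T$ is contractible, the complex
$$\widetilde E_*=\CC(X)\otimes C_*(T\times T),$$
where $C_*$ denotes cellular chains, is a resolution of $\CC(X)$ by $G$-modules. Let $E_*$ be its complex of $\Gamma$-coinvariants.

Put $\Omega=(X\times T^0\times T^0)/\Gamma$ and $W=[0^+,d^-]$. Given $(x,p,q)$, there is a unique $\beta\in B$ with $p=\beta\pi$ and $x\beta\in W$. An element $f\in\Gamma$ moves $(x,p,q)$ into $W\times\{\pi\}\times T^0$ if and only if $f_x=\beta$. Such an $f$ exists, the image does not depend on its choice, and the same $f$ serves for nearby points. So we can identify $\Omega$ with $W\times\{\pi\}\times T^0$, and the coinvariants of $\CC(X\times T^0\times T^0)$ with $N=\CC(\Omega)$.

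Let $L$ and $R$ be the commuting local homeomorphisms of $\Omega$ induced by $p\mapsto p\nu$ and $q\mapsto q\nu$, and let $\iota$ be the involution induced by $h$. Then $L\iota=\iota R$. Indexing each edge of $T$ by its initial vertex, we obtain $E_2=N$, $E_1=N\oplus N$ and $E_0=N$, with
$$\partial w=\bigl(-w(R-1),\,w(L-1)\bigr),\qquad\partial(u,v)=u(L-1)+v(R-1).$$
The element $h$ acts as $-\iota$ on $E_2$, as $(u,v)\mapsto(v\iota,u\iota)$ on $E_1$, and as $\iota$ on $E_0$.

The map $\ind$ in the next proof is a version of Matui's index map \cite{Matui}.

\begin{lemma}\label{lem:homology}
As modules for $\langle h\rangle$ we have $H_2(E)=0$ and $H_1(E)\cong M_0$. The module $H_0(E)$ is the augmentation ideal of $\Z[A/dA]$, with $h$ acting as minus the permutation of the residues.
\end{lemma}

\begin{proof}
Projection onto the first tree gives a map of complexes of $\Gamma$-modules $\widetilde E_*\to\widetilde D_*=\CC(X)\otimes C_*(T)$. By means of $(x,p)\mapsto xp$, the coinvariants of $\widetilde D_*$ form the complex
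$$D_*:\qquad\CC(Y)\xrightarrow{\ \nu-1\ }\CC(Y).$$
On $N=\CC(W)\otimes\Z[T^0]$ the map $R-1$ is the boundary map of the tree $T$, so it is injective with cokernel $\CC(W)=\CC(Y)$. Hence $E_*\to D_*$ is onto with acyclic kernel, and $H_*(E)=H_*(D)$.

For $0\leq i<d$ let $e_i\in\CC(Y)$ be the characteristic function of the image of $[i^+,(i+1)^-]$. Then $e_i(\nu-1)=e_0+\dots+e_{d-1}$. Modulo the span of the $e_i$ the map $\nu$ is locally nilpotent, because it lowers the depth of standard intervals; so $\nu-1$ is invertible on the quotient. Therefore
$$H_1(D)=\Bigl\{\sum a_ie_i\Bigm|\sum a_i=0\Bigr\},\qquad H_0(D)=\Z^d/\langle e_0+\dots+e_{d-1}\rangle.$$
Now $H_0(E)=\CC(X)_\Gamma$. It follows that sending the characteristic function of $[a^+,b^-]$ to $\bar b-\bar a$ is an isomorphism from $H_0(E)$ onto the augmentation ideal. The sign in the action arises because $h$ is decreasing.

For $f\in\Gamma_c$ choose a compact open interval $U\subseteq X$ containing the support of $f$, and lift its characteristic function $1_U$ to $u\in\widetilde E_0$. Then $uf-u=\partial w$ for some $w\in\widetilde E_1$, and the image of $w$ in $E_1$ is a cycle. Let $\ind(f)\in H_1(E)$ be its class. This does not depend on $w$, as $\widetilde E_*$ is a resolution. It does not depend on $u$, as adding $\partial v$ to $u$ adds $vf-v$ to $w$. It does not depend on $U$, as $f$ acts trivially over $X\setminus U$. The identity $ufg-u=(uf-u)g+(ug-u)$ shows that $\ind$ is a homomorphism, and applying $h$ to $uf-u=\partial w$ shows that it commutes with $h$. Since $\Gamma'$ is perfect, $\ind$ factors through $M_0$.

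We may compute $\ind$ in $\widetilde D_*$. For $0\leq i<d$ let $g_i\in\Gamma$ be the identity to the left of $i$, have slope $n$ on $[i,i+1]$, and equal $\tau$ to the right of $i+1$. Take $U=W$, and note that $U'=Ug_i$ does not depend on $i$. The element $u_i=(1_{U'}\otimes\pi)g_i^{-1}$ is a lift of $1_U$, and
$$u_i=1_U\otimes\pi+1_{[i^+,(i+1)^-]}\otimes(\pi\nu-\pi).$$
As $u_0g_0g_i^{-1}=u_i$, we get $\ind(g_0g_i^{-1})=e_i-e_0$. So $\ind:M_0\to H_1(E)$ is onto. Both groups are free abelian of rank $n-2$, so it is an isomorphism.
\end{proof}

\subsection{The fixed set}
Let $Z\subseteq\Omega$ be the set of fixed points of $\iota$. The map $LR$ commutes with $\iota$.

\begin{lemma}\label{lem:fixedset}
We have $\tH^1(N)=0$ and $\tH^0(N)=\Ftwo[Z]$, where $h$ acts on $N$ as $\iota$. The kernel and the cokernel of $1+LR$ on $\Ftwo[Z]$ both have dimension $c$.
\end{lemma}

\begin{proof}
Locally $\iota$ is given by an element of $h\Gamma$, which fixes at most one point of $X$. So $Z$ is closed and discrete. If $u\in N$ and $u\iota=-u$, then $u=v-v\iota$ with $v=\max(u,0)$. Thus $\tH^1(N)=0$.

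Restriction to $Z$ modulo $2$ defines a map $\tH^0(N)\to\Ftwo[Z]$. It is onto, since each point of $Z$ has arbitrarily small invariant compact open neighbourhoods. Suppose that $u\iota=u$ and that $u$ is even on $Z$. The set on which $u$ is odd is compact and open, and $\iota$ acts freely on it, so it is a disjoint union $V\cup V\iota$ with $V$ compact and open. Then $u=1_V(1+\iota)+2u'$ with $u'$ invariant, so $u\in N(1+\iota)$. Hence $\tH^0(N)=\Ftwo[Z]$. Using small invariant neighbourhoods again, we see that the action of $LR$ on this group is induced by its action on $Z$.

The orbit of $(x,p,q)$ lies in $Z$ if and only if $(x,p,q)$ is fixed by $k=fh$ for some $f\in\Gamma$. In that case $x$ is a point of $\R\setminus A$, since $k$ sends $a^\pm$ to $(ak)^\mp$. Also $q=(f_x)^{-1}p$. The element $(k^2)_x\in B$ fixes $p$, so it is a translation, and it fixes $x$, so it is trivial. Thus $x$ is a centre. Conversely let $x\notin A$ be a centre, with $k=fh$ as in the definition. By Lemma \ref{lem:germ} the germ $f_x$ is uniquely determined by $x$. So for each $p$ there is exactly one $q$ for which the orbit of $(x,p,q)$ lies in $Z$.

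Therefore $(x,p,q)\mapsto xp$ identifies $Z$ with the image in $Y$ of the set of centres outside $A$, and $LR$ becomes $\nu$. Then $1+LR$ is the boundary map modulo $2$ of the graph on $Z$ with an edge from each $y$ to $y\nu$. The components of this graph correspond to the $c$ orbits of centres outside $A$. As centres are rational, their forward orbits under $\nu$ are finite, so each component contains exactly one circuit. The last statement follows.
\end{proof}

\begin{proof}[Proof of Theorem D]
Write $H_0=H_0(E)$. By Lemma \ref{lem:classes}, $\tH^0(\Z[A/dA])=\Ftwo^m$, and $\tH^1(\Z[A/dA])=0$. Changing the sign of the action shifts degrees by one. So Lemma \ref{lem:homology} and the augmentation $\Z[A/dA]\to\Z$ give an exact sequence
\begin{equation}\label{eq:H0}
0\to\tH^1(H_0)\to\Ftwo^m\to\Ftwo\to\tH^0(H_0)\to0.
\end{equation}
The last group is generated by the class of $\overline{ah}-\bar a$, for any $a\in A$ with $a<ah$. This is the image of the invariant chain $1_{[a^+,(ah)^-]}\otimes(\pi,\pi)$. Hence $\tH^0(E_0)\to\tH^0(H_0)$ is onto.

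Let $\mathcal Z\subseteq E_1$ be the module of cycles and $\mathcal B\subseteq E_0$ the module of boundaries. By Lemma \ref{lem:homology} there are short exact sequences
$$\mathcal B\rightarrowtail E_0\twoheadrightarrow H_0,\qquad
\mathcal Z\rightarrowtail E_1\twoheadrightarrow\mathcal B,\qquad
E_2\rightarrowtail\mathcal Z\twoheadrightarrow M_0.$$
The first one and Lemma \ref{lem:fixedset} show that $\tH^1(\mathcal B)=0$, and that the natural map $j:\tH^0(\mathcal B)\to\Ftwo[Z]$ has kernel $\tH^1(H_0)$ and cokernel $\tH^0(H_0)$. By (\ref{eq:H0}) the index of $j$, that is $\dim\ker j-\dim\operatorname{coker}j$, equals $m-1$.

The module $E_1$ is induced, so the second sequence gives $\tH^{i+1}(\mathcal Z)\cong\tH^i(\mathcal B)$. As $h$ acts on $E_2$ by $-\iota$, we have $\tH^0(E_2)=0$ and $\tH^1(E_2)=\Ftwo[Z]$. The third sequence therefore yields an exact sequence
$$0\to\tH^0(M_0)\to\Ftwo[Z]\xrightarrow{\ \theta\ }\tH^0(\mathcal B)\to\tH^1(M_0)\to0.$$
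To compute $\theta$, let $w\in E_2$ with $w\iota=w$, and put $u=-w(R-1)$. Then $\partial w=(u,0)-(u,0)h$. So $\theta$ sends the class of $w$ to the class of $\partial(u,0)$, which up to sign is
$$w(R-1)(L-1)=w(1+LR)-wL(1+\iota).$$
Thus $\theta$ followed by $j$ is $1+LR$. By Lemma \ref{lem:fixedset} this map has index $0$ and a kernel of dimension $c$. The index is additive under composition, so
$$\dim\tH^0(M_0)\leq c,\qquad\dim\tH^1(M_0)=\dim\tH^0(M_0)+m-1.$$
On the other hand $\dim\tH^1(M_0)\geq m+c-1$ by Corollary \ref{cor:indep}. Hence
\begin{equation}\label{eq:count}
\dim\tH^0(M_0)=c,\qquad\dim\tH^1(M_0)=m+c-1.
\end{equation}
This is (2). It also shows that the independent family of Corollary \ref{cor:indep} is a basis, which is (1).
\end{proof}

\section{Exotic automorphisms and the proof of Theorem E}\label{sec:exotic}

The conditions of Theorem E are necessary. Indeed $m+c>0$ as $h$ is an involution, and $m\equiv d\pmod2$ by Lemma \ref{lem:classes}. The two dimensions in (\ref{eq:count}) are bounded by the ranks of $\ker(h-1)$ and $\ker(h+1)$ on $M_0$, so $m+2c-1\leq n-2$. For the converse we exhibit $\Gamma$ as a diagram group of a complex with a mirror symmetry. Diagram groups have been used to recognise the groups $F_{n,\infty}$ by Belk and Stott \cite{BelkStott} and by Golan \cite{Golan}.

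\subsection{Directed $2$-complexes}
We follow Guba and Sapir \cite{GubaSapir}. A directed $2$-complex $K$ is a directed graph with a set of cells of the form $u=v$, where $u$ and $v$ are non-empty directed paths with the same end points. The objects of its diagram groupoid are the directed paths. The morphisms, called diagrams, are generated by the replacements of a subpath $u$ by $v$, subject only to the rule that replacements in disjoint positions commute. We write $w\sim w'$ if there is a diagram from $w$ to $w'$, and $\DD(K,w)$ for the group of diagrams from $w$ to $w$. Counting the cells of a diagram with signs gives a homomorphism
$$\chi:\DD(K,w)\to H_2(K),$$
where $H_2(K)$ is the group of cellular $2$-cycles and the cell $u=v$ has boundary $v-u$.

Call $(K,w)$ \emph{good} if there is an isomorphism $\DD(K,w)\cong\Gamma$ under which $\chi$ induces an isomorphism $M_0\to H_2(K)$. This property is preserved if $w$ is replaced by $w'\sim w$. It is also preserved by the following moves of \cite[Section~4]{GubaSapir} and their inverses.
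\begin{itemize}
\item[(T1)] Add an edge $y$ and a cell $y=v$, where $v$ is a non-empty path of $K$.
\item[(T2)] Replace a cell $u=v$ by $u=v'$, where there is a diagram $\Delta$ from $v$ to $v'$ that does not use this cell.
\end{itemize}
Indeed, in (T1) we substitute $v$ for $y$ and a trivial diagram for the new cell, and in (T2) we substitute for the new cell the old cell followed by $\Delta$. These substitutions induce isomorphisms of the diagram groups and of the groups $H_2$, and they commute with $\chi$.

Let $K_0$ have vertex set $\Z/d$, an edge $x_i$ from $i$ to $i+1$ for each $i$, and cells
$$X_i:\quad x_i=x_ix_{i+1}\cdots x_{i+d}.$$
Then $(K_0,x_0\cdots x_e)$ is good for every $e\geq0$. To see this, regard $x_i$ as an interval of length $1$ and $X_i$ as its expansion by the factor $n$. Reduced diagrams are then the usual reduced pairs of $n$-ary forests \cite[Section~4]{Brown}, and the diagram group is the group of admissible homeomorphisms of $[0,e+1]$. By Lemma \ref{lem:half} this is $\Gamma$. All the cells $X_i$ have the same boundary, so $H_2(K_0)\cong\Z^{n-2}$ is spanned by the differences $X_i-X_0$. After lengthening the base path, we obtain $X_i-X_0$ from a diagram that applies $X_i$ and then $X_0^{-1}$, both away from the first and last edges. This diagram lies in $\Gamma_c$. So $M_0\to H_2(K_0)$ is onto, and hence an isomorphism.

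A \emph{reflection} of $K$ is an involution of its vertices, edges and cells which reverses the direction of edges and takes each cell $u=v$ to a cell $\bar u=\bar v$. Here $\bar u$ is the image of $u$ read backwards. If $\bar w=w$, reflecting diagrams gives an automorphism $\varphi$ of $\DD(K,w)$ with $\varphi^2=1$. The map $\chi$ is equivariant when the reflection acts on $H_2(K)$ by permuting the cells, without signs.

\subsection{The examples}
Let $(m,c)$ satisfy the conditions of Theorem E. Put $\epsilon=0$ if $m>0$ and $\epsilon=1$ if $m=0$, and let
$$e=d-1-\epsilon,\qquad j=\tfrac12(d-m)-\epsilon,\qquad l=c-\epsilon.$$
Then $0\leq l\leq j$ and $e-2j=m-1+\epsilon\geq0$. If $e=0$ then $(n,m,c)$ is $(2,1,0)$ or $(3,0,1)$. These cases are realised by $x\mapsto1-x$: Lemma \ref{lem:classes} gives the value of $m$, and the necessary conditions determine $c$. So assume $e\geq1$. Let $z$ be the empty path if $\epsilon=0$ and the edge $x_{d-1}$ if $\epsilon=1$. We modify the good pair $(K_0,x_0\cdots x_e)$ in three steps.

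\medskip\noindent
{\it Step 1.} Put $q_1=x_0$ and $p_e=x_e$. By (T1) add edges $q_{i+1}$ and $p_i$, for $1\leq i<e$, with cells $q_{i+1}=q_ix_i$ and $p_i=x_ip_{i+1}$. Write $u_i=q_ip_i$. Then $u_i\sim x_0\cdots x_e$, and we take $u_1$ as base path. By (T2) we turn $X_0$ into $q_1=u_ezq_1$, $X_e$ into $p_e=p_ezu_1$, and $X_i$ into $x_i=p_izq_{i+1}$ for $1\leq i<e$. If $\epsilon=1$ we turn $X_{d-1}$ into $z=zu_1z$. For $1\leq i<e$ we now use $X_i$ to eliminate $x_i$ from the other cells, and then delete $x_i$ and $X_i$. With indices in $\{1,\dots,e\}$ read modulo $e$, the remaining cells are
$$Q_i:\ q_i=u_{i-1}zq_i,\qquad P_i:\ p_i=p_izu_{\beta(i)},$$
where $\beta(i)=i+1$, together with $Z:z=zu_1z$ if $\epsilon=1$.

\medskip\noindent
{\it Step 2.} We show that $\beta$ can be replaced by any cycle of length $e$. If $q_i\sim u_kzq_i$, then $Q_k$ gives
\begin{equation}\label{eq:step}
q_i\sim u_kzq_i\sim u_{k-1}zu_kzq_i\sim u_{k-1}zq_i.
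\end{equation}
So the cells $Q_k$ alone give $u_kzu_i\sim u_i$ for all $i$ and $k$. Using $P_k$ as well we get $u_k\sim u_kzu_{\beta(k)}\sim u_{\beta(k)}$. This is true for an arbitrary map $\beta$ of $\{1,\dots,e\}$ to itself.

Suppose that every index reaches $i$ under iteration of $\beta$. Then all the paths $u_k$ are equivalent without the use of $P_i$. So (T2) allows us to change $\beta(i)$ to any value $i'$, and afterwards every index reaches $i'$. Repeating this while going once around a prescribed cycle of length $e$, we turn $\beta$ into that cycle.

Let $\sigma=(1\ 2)(3\ 4)\cdots(2j-1\ \,2j)$, and take $\beta(k)=\sigma(\sigma(k)-1)$. Replace the base path by $w=u_1zu_{\sigma(1)}\sim u_1$, and if $\epsilon=1$ replace $Z$ by $z=zwz$. Now $q_i\leftrightarrow p_{\sigma(i)}$, $z\mapsto z$ defines a reflection. It interchanges $Q_i$ with $P_{\sigma(i)}$ and fixes $Z$ and $w$.

\medskip\noindent
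{\it Step 3.} Let $i$ run over the odd numbers less than $2l$, so that $\beta(i)=i+1$. Add an edge $y_i$ with a cell $Y_i:y_i=p_izq_{i+1}$, and use it to replace $Q_{i+1}$ and $P_i$ by
$$Q_{i+1}':\ q_{i+1}=q_iy_i,\qquad P_i':\ p_i=y_ip_{i+1}.$$
Put $v_i=q_iy_ip_{i+1}$. These two cells give $u_i\sim v_i\sim u_{i+1}$.

We claim that $q_i\sim u_kzq_i$ for all $k$, without the use of any of the cells $Y_1,Y_3,\dots$. For $k=i-1$ this is the cell $Q_i$, which has not been changed. We pass from $k$ to $k-1$ by (\ref{eq:step}) if $Q_k$ has not been changed, and by $u_k\sim u_{k-1}$ if it has. This proves the claim, and it follows that
$$q_{i+1}\sim q_iy_i\sim v_izq_iy_i\sim v_izq_{i+1}.$$
By (T2) we may therefore replace each $Y_i$ by
$$Y_i':\ y_i=p_izv_izq_{i+1}.$$
Let $(K,w)$ be the resulting good pair. The reflection extends to $K$ by $y_i\mapsto y_i$. It fixes $Y_i'$ and interchanges $Q_{i+1}'$ with $P_i'$.

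\begin{proof}[End of the proof of Theorem E]
We compute $H_2(K)$. The $1$-chains $U_k=q_k+p_k+z$ are linearly independent. For $k>2l$ there are two cells with boundary $U_k$, namely $Q_{k+1}$ and $P_{\beta^{-1}(k)}$. For $k\leq2l$ exactly one of these two has survived Step 3; call it $S_k$. Then $\bar S_k=S_{\sigma(k)}$. Looking at the edge $y_i$ we see that $Q_{i+1}'$ and $P_i'$ have opposite coefficients in any cycle. Moreover
$$\partial(Q_{i+1}'-P_i')=U_i-U_{i+1},\qquad\partial Y_i'=U_i+U_{i+1},\qquad\partial Z=U_1+U_{\sigma(1)}.$$
Hence $H_2(K)$ has the following basis:
\begin{itemize}
\item[(a)] the cycles $a_k=Q_{k+1}-P_{\beta^{-1}(k)}$ for $2l<k\leq e$, which satisfy $\bar a_k=-a_{\sigma(k)}$;
\item[(b)] the $l$ cycles $Q_{i+1}'-P_i'-S_i+S_{i+1}$, which are negated by the reflection;
\item[(c)] the $l$ cycles $Y_i'-S_i-S_{i+1}$, which are fixed;
\item[(d)] if $\epsilon=1$, the fixed cycle $Z-S-\bar S$, where $S$ is a cell with boundary $U_1$.
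\end{itemize}
The reflection acts non-trivially on $H_2(K)\cong M_0$, so the automorphism $\varphi$ of $\DD(K,w)\cong\Gamma$ has order $2$. Since $\sigma$ fixes $e-2j$ indices,
$$\dim\tH^0(M_0)=l+\epsilon=c,\qquad\dim\tH^1(M_0)=e-2j+l=m+c-1.$$
By (\ref{eq:count}) we conclude that $c(\varphi)=c$ and $m(\varphi)=m$.

Finally, if $1\leq k\leq n-1$ then one of the pairs $(k,0)$ and $(k-1,1)$ satisfies the conditions of the theorem, and it gives exactly $k$ conjugacy classes of involutions.
\end{proof}

\end{document}
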